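\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\sap}{\textsc{sap}}
\newcommand{\hb}{\bar h}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}

\title{Storage Allocation with Arbitrary Capacities:\\ Beating Factor Two in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the {\em storage allocation problem}, jobs with fixed time intervals compete for contiguous blocks of a resource whose available amount varies over time. The goal is to serve a subset of the jobs of maximum profit. Since 2015, the best ratio achievable in polynomial time has been $2+\eps$. Smaller ratios were known only for uniform capacities, with resource augmentation, or in quasi-polynomial time for quasi-polynomially bounded capacities.

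We give a deterministic polynomial time $(2-c)$-approximation algorithm for all instances, where $c>0$ is an absolute constant. The proof shows that an instance which resists several dynamic programs has a rigid structure, in which the set of small jobs in an optimal solution is essentially known. We then place the large jobs by solving a zero-sum game in which the small jobs act as voters. The constant $c$ comes from a compactness argument, and we do not compute it.
\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}
Many reusable resources must be handed out in one piece. A process needs a range of memory addresses, and a connection in an optical network needs the same band of frequencies on every link of its path. The {\em storage allocation problem} ({\sap}) is the basic model for such settings. Each job is a rectangle that can slide vertically but not horizontally, and the selected rectangles must fit, without overlap, under a capacity profile.

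Katz, Schieber and Shachnai \cite{KSS16} study a flexible variant, in which a job may receive part of its demand, and obtain ratios well below $2$ for special classes of instances. For {\sap} itself, they record the ratio $2+\eps$ of M\"omke and Wiese \cite{MW15} as the best known. That algorithm approximates the large jobs and the small jobs separately and returns the better solution. To improve on it one must pack both kinds together, and then small jobs can be squeezed into arbitrarily narrow gaps between large ones. Whether this can be done in polynomial time for general capacities has remained open \cite{MW20}.

\subsection{Problem Statement}
The input consists of time slots $1,\ldots,m$, where slot $t$ has capacity $W(t)$, and of $n$ jobs. Job $i$ has an interval $J_i$ of slots, a demand $d_i$ and a profit $p_i$. All numbers are positive integers given in binary. The {\em bottleneck} of job $i$ is $b_i=\min_{t\in J_i}W(t)$.

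A {\em solution} is a set $X$ of jobs together with a {\em bottom} $h_i\ge0$ for each $i\in X$. The {\em top} $\hb_i=h_i+d_i$ must be at most $b_i$, and the open rectangles $J_i\times(h_i,\hb_i)$ must be pairwise disjoint. We maximize $p(X)=\sum_{i\in X}p_i$. An algorithm is an $r$-approximation if it always obtains profit at least $OPT/r$.

\subsection{Our Contribution}
\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that {\sap} with arbitrary capacities admits a deterministic polynomial time $(2-c)$-approximation algorithm.
\end{theorem}
The theorem makes no assumption on demands, profits or capacities, and uses no resource augmentation. It is qualitative: the algorithm returns the best of finitely many solutions, and our analysis proves that suitable parameters exist without computing them. The resulting $c$ is certainly very small, so we do not claim to improve the known ratios in the restricted settings listed below.

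\myparagraph{Techniques}
If the ratio $2$ cannot be beaten, then there are instances in which the large and the small jobs each contribute half of the optimum, and in which any gain from combining them is negligible. Section~\ref{sec:dp} gives algorithms for several restricted kinds of solutions. In Section~\ref{sec:analysis} we use them to show that, in such instances, the large jobs stand near the floor and the small jobs lie in thin layers on top of them. The small jobs then use a negligible part of the capacity. Consequently, we can compute a set $Q$ that almost coincides with the small jobs of the optimum.

It remains to choose large jobs that leave room for a constant fraction of $Q$. We let each job of $Q$ vote for the placement of large jobs that is lower over its interval, and compute a distribution over placements that loses to no single placement (Section~\ref{sec:alg}). A job that weakly prefers our placement to the optimal one can keep its optimal position, although we do not know that position.

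\subsection{Related Work}
For uniform capacities, a $7$-approximation \cite{BB+01} was improved to $2+\eps$ \cite{BBCR09}. For arbitrary capacities, the ratio $9+\eps$ of \cite{BBR17} was improved to $2+\eps$ in \cite{MW15}. The closest work is by M\"omke and Wiese \cite{MW20}. They obtain $63/32+\eps$ for uniform capacities, $3/2+\eps$ with resource augmentation, and $1.997+\eps$ in quasi-polynomial time when the capacities are quasi-polynomially bounded. Without the contiguity requirement, the problem is unsplittable flow on a path, which has a PTAS \cite{GMW22}.

We build on several earlier ideas. Approximation schemes for small jobs alone and for large jobs alone are due to \cite{MW15}; we need extensions of both and prove them below. The recursion in Lemma~\ref{lem:vector} follows \cite{BCES06} (see also \cite{GMW21}), with split points chosen according to profit. Lemma~\ref{lem:geo} combines the geometric dynamic program of \cite{AW13} with the fundamental cycles of \cite{LT79}. Packing jobs into strips according to their bottlenecks appears in \cite{BBR17}. The observation that squeezed small jobs can be exploited by an algorithm for small jobs alone appears, in the form of an LP rounding argument, in \cite{MW20}. Our distribution is a maximal lottery in the sense of Fishburn \cite{F84}, similar to the popular mixed matchings of \cite{KMN11}.

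\section{Preliminaries}
We may assume that $m\le2n$. We allow rational demands and heights, since scaling and letting the jobs fall restores integrality. Two jobs {\em overlap} if their intervals intersect, and the words {\em above} and {\em below} are used only for overlapping jobs. The {\em load} of a set of jobs is its maximum total demand in one slot. A job is {\em $\delta$-large} if $d_i\ge\delta b_i$, and {\em $\delta$-small} otherwise. We use four known results.
\begin{description}
\item[(F1)] Jobs of load at most $\Lambda$ can be packed in height $3\Lambda$ in polynomial time \cite{G99}. For every $\eps>0$ there is $\mu>0$ such that height $(1+\eps)\Lambda$ suffices if all demands are at most $\mu\Lambda$ \cite{BK+04}.
\item[(F2)] Maximizing the profit of jobs scheduled non-preemptively on one machine, subject to release times and deadlines, has a $3$-approximation \cite{BB+01}.
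\item[(F3)] For every $\eps>0$ there is $k$ such that every planar graph has a random vertex set that contains each vertex with probability at most $\eps$, and whose removal leaves treedepth at most $k$ \cite{DS20}. In particular, no path on $2^k$ vertices remains.
\item[(F4)] For rational polytopes of polynomial bit complexity, optimization and separation are polynomially equivalent, and either one lets us write a point of the polytope as a convex combination of vertices \cite{GLS88}.
\end{description}

\myparagraph{Slicing}
Suppose that jobs of demand at most $w/2$ are packed in height $\Lambda$. Grouping them by $\lfloor 2h_i/w\rfloor$ gives at most $\lceil2\Lambda/w\rceil$ groups, each of which fits in height $w$.

\myparagraph{Light sets}
A set is {\em $\beta$-light} if, for every $y$, its jobs with $b_i\le y$ have load at most $\beta y$. A solution with $\hb_i\le\beta b_i$ for all $i$ is $\beta$-light. Conversely, a $\beta$-light set can be packed with $\hb_i\le12\beta b_i$: by (F1), the jobs with $b_i\in[2^k,2^{k+1})$ fit between the heights $6\beta2^k$ and $12\beta2^k$.

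\myparagraph{Bands}
Given integers $q\ge2$ and $0\le s<q$, let $Z_k=2^{qk-s}$ for $k\ge0$. {\em Band} $k$ is the range of heights $[Z_k,Z_{k+1})$, and its {\em strip} is $[Z_k,2Z_k)$. For a random $s$, a given height $y\ge1$ lies in a strip with probability $1/q$, and $[y,Ky]$ meets a strip with probability at most $(2+\log_2K)/q$.

\myparagraph{Levels}
Given $\xi\in(0,1]$, a {\em level} is a number $y=(1+\xi)^k$ with $k\ge0$, and its {\em slab} is the range $(y,(1+\xi)y)$. Level $y$ is {\em free} for job $i$ in a solution $F$ if $d_i\le\xi y/2$, $(1+\xi)y\le b_i$, and no job of $F$ that overlaps $i$ meets the slab.

\smallskip
The next lemma restricts large jobs to polynomially many positions.

\begin{lemma}\label{lem:heights}
Let $X$ be a solution with $d_i\ge\delta\hb_i$ for all $i$, and let $\Gamma$ be a discrete set of heights that contains the powers of $1+\delta$. We can delete each job with probability at most $\eps$ and raise the others, keeping their vertical order, so that no top passes an element of $\Gamma$. Each new top equals an element of $\Gamma$ or a bottleneck, minus $O_\eps(1)$ demands.
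\end{lemma}
\begin{proof}
Join two jobs if they are vertically consecutive in some slot. This graph is planar, and we delete jobs according to (F3). From top to bottom, raise each remaining job until its top reaches an element of $\Gamma$, its bottleneck, or the bottom of a remaining neighbor. Every range $[h_j,\hb_j]$ contains an element of $\Gamma$, so jobs that were separated by a deleted job do not collide. Each new top is determined by a path of remaining jobs, and such paths have bounded length. \qed
\end{proof}

\section{Approximating Restricted Solutions}\label{sec:dp}
All parameters in this section are constants. Where convenient, we prove a bound with $O(\eps)$ in place of $\eps$.

\subsection{Small Jobs and Raised Large Jobs}
We begin with an auxiliary problem. Each job has at most $K$ {\em options}, each a vector in $[0,1]^K$. A {\em selection} picks some jobs and an option for each. Its load in slot $t$ is the sum of the vectors of the picked jobs that contain $t$.

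\begin{lemma}\label{lem:vector}
In polynomial time we can find a selection of load at most $1+\eps$ in every slot and coordinate, whose profit is at least $1-\eps$ times that of any selection of load at most $1$.
\end{lemma}
\begin{proof}
Rounding down costs an $\eps$ fraction of the profit and $\eps$ in load. It lets us assume that profits are positive integers at most $n/\eps$ and that all entries are multiples of $\eps/n$. Replace each slot by $\sum_ip_i$ copies.

A {\em profile} is a step function with at most $C$ steps, whose values are vectors of multiples of $\eps/n$ in $[0,1+\eps]$. Here $C$ is a large constant. We run a dynamic program over pairs $(I,f)$, where $I$ is an interval and the profile $f$ bounds the load already placed on it. A step chooses a slot $t\in I$ and a profile $g$, and selects the most profitable jobs with $t\in J_i\subseteq I$ whose load is at most $g$. We require $f+g\le1+\eps$. It may then recurse on each part of $I\setminus\{t\}$, with any profile that is at least $f+g$. The load of jobs through $t$ is unimodal, so it need be checked in only one slot per step of $g$. The selection in a step is thus a knapsack problem with $O(1)$ constraints and polynomially bounded coefficients.

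Consider a selection of load at most $1$ and profit $M$. Each of its jobs $i$ {\em marks} $p_i$ slots of $J_i$, with all marks distinct. Number the marks consecutively from left to right, starting at a random offset modulo a power of two larger than $M/\eps$. The {\em rank} of a mark is the exponent of $2$ in its number. Recursively split each interval at its unique mark of highest rank. This gives a binary tree whose nodes are the marks. Node $v$, of rank $r_v$, has an interval $I_v$ with fewer than $2^{r_v+1}$ marks. A job {\em belongs} to the highest node in its interval.

Let $\ell_i$ be the number of marks in $J_i$. Discard job $i$ if it belongs to a node $v$ with $2^{r_v}\ge\ell_i/\eps$; this has probability at most $\eps$. Let $D_v$ be the sum of all entries of the vectors of the remaining jobs of $v$. Since the load at each mark is at most $1$,
\begin{equation}\label{eq:marks}
\sum_v2^{r_v}D_v\le KM/\eps .
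\end{equation}
Choose an integer $a$ with $2^a\ge6K/\eps^3$. Cut $I_v$ into $O(2^a)$ pieces on each of which the load of the jobs of $v$ varies by at most $2^{-a}D_v$, and let $g_v$ be the maximum of this load on each piece. Each coordinate of $g_v$ is unimodal, and their total variation is at most $2D_v$.

Define $f_x$ on $I_x$ as a sum over the proper ancestors $v$ of $x$. If $v$ is fewer than $a$ generations above $x$, it contributes $g_v$. Otherwise it contributes the maximum of $g_v$ over $I_{v'}$, where $v'$ is the node $a$ generations below $v$ on the path to $x$. Then $f_x$ has $O(a2^a)$ steps, and $f_{x'}\ge f_x+g_x$ for each child $x'$ of $x$. Moreover $f_x+g_x\le1+E_x$, where $E_x$ sums, over $x$ and its ancestors $v$, the term $2^{-a}D_v$ and the variation of $g_v$ on $I_{v'}$ (if $v'$ is defined). By (\ref{eq:marks}),
\[
\sum_xE_x\le\sum_v\big(2^{r_v+1}2^{-a}D_v+2^{r_v+1-a}\cdot2D_v\big)\le\eps^2M .
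\]
So at most $\eps M$ nodes have $E_x>\eps$. As $E_x$ does not decrease along the tree, these nodes form full subtrees. The jobs that belong to them have all their marks there, and hence have total profit at most $\eps M$. The rest of the tree is a valid run of the dynamic program. \qed
\end{proof}

\begin{lemma}\label{lem:raised}
For all $\eps,\delta>0$ there are $\mu>0$ and a polynomial time algorithm that obtains profit at least $(1-\eps)p(X)$ for every solution $X$ in which each job is either $\mu$-small or satisfies $d_i,h_i\ge\delta b_i$.
\end{lemma}
\begin{proof}
Take $q$ large, let $R=2^q$, and try all shifts $s$. Class $k$ consists of the jobs whose bottleneck lies in band $k$. Delete those with $b_i<8Z_k/\delta$, and delete from $X$ the small jobs whose top lies in some range $(Z_k,9Z_k]$. For some $s$ this loses only $\eps p(X)$. We pack each class inside its own band, so consider one class and scale so that $Z_k=1$. Small demands are now at most $\mu R$, and large demands are at least $8$.

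Partition $[2,R]$ into {\em lanes} of thickness $1/R$, which serve as coordinates in Lemma~\ref{lem:vector}. A small job may choose a lane lying under its bottleneck, and has entry $d_iR/(1-\eps)$ there. A large job may choose consecutive lanes under its bottleneck of total thickness at least $d_i$, and has entry $1$ in each.

We turn $X$ into a selection. Every job has top at most $1$ or bottom at least $8$. Raise the former jobs by $4$. Then map every bottom $h$ to $h+h/R-2$. This lowers each job by at least $1$ and opens a gap of $8/R$ above each large job. Raise the large jobs by $4/R$. Assign to each large job the lanes it meets, and to each small job the lane of its bottom. A large job now shares no lane with a job that overlaps it. Finally, delete the small jobs whose bottom lies in a random cyclic window of length $2\eps/R$ in their lane. The small jobs in a lane then have load at most $(1-2\eps)/R+2\mu R\le(1-\eps)/R$, if $\mu$ is small enough.

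Apply Lemma~\ref{lem:vector} with accuracy $\eps'=\min\{\eps/3,1/(6R)\}$. In its output, overlapping large jobs share no lane. Call a small job {\em bad} if it shares its lane with an overlapping large job. In a slot where a large job uses a lane, the small jobs of that lane have total demand at most $\eps'/R$. A bad job through slot $t$ contains the nearest such slot on one side of $t$. Hence the bad jobs of all lanes have load at most $R^2\cdot2\eps'/R\le1/3$, and by (F1) they fit in $[1,2]$. The other small jobs fit in their lanes by the second part of (F1). \qed
\end{proof}

\subsection{Large Jobs and Free Levels}
\begin{lemma}\label{lem:levels}
Fix $\eps,\delta,\theta\in(0,1)$, $\xi\in(0,1]$ and $\alpha>0$, and let $\kappa=1/\lceil6\alpha/(\theta\xi)\rceil$. Given a set $Q$ of $\delta$-small jobs, we can find in polynomial time a solution of profit at least
\[
(1-\eps)\big(p(F)+\kappa\,p(A)\big)-\kappa\theta\,p(Q).
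\]
Here $F$ is any solution of $\delta$-large jobs, and $A\subseteq Q$ is any set whose jobs have free levels $y_i$ in $F$ with
\begin{equation}\label{eq:load}
\sum\{d_i: i\in A,\ t\in J_i,\ y_i\le y\}\le\alpha y\qquad\text{for all slots $t$ and levels $y$.}
\end{equation}
\end{lemma}
\begin{proof}
A {\em plan} is a solution of $\delta$-large jobs together with a free level for some jobs of $Q$. We define a family of plans over which we can optimize, show that it contains a good plan, and then enforce (\ref{eq:load}) by a linear program.

{\em The family.} Large jobs use the positions given by Lemma~\ref{lem:heights}, where $\Gamma$ consists of the powers of $1+\delta$ and of $1+\xi$. A {\em piece} is a positioned large job, or a reserved rectangle formed by an interval and a slab. Pieces must lie under the capacity profile. A state $(I,Y,B)$ consists of an interval $I$, a union $Y$ of at most $C$ ranges of heights, and a list $B$ of at most $C$ pieces. The endpoints of the ranges come from a polynomial set, which will be evident below.

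A step picks a slot $t\in I$ and adds at most $C$ pieces that contain $t$, lie in $I\times Y$, and are disjoint from each other and from $B$. Each job of $Q$ with $t\in J_i\subseteq I$ may take the level $y$ of a listed or new reserved rectangle that spans $J_i$, provided $d_i\le\xi y/2$. The step may recurse on each part $I'$ of $I\setminus\{t\}$ with any $Y'\subseteq Y$, and it must pass on all pieces that meet $I'\times Y'$. Every job is considered in at most one step, so every run yields a plan. Dynamic programming optimizes over these plans any linear function of the profit of the large jobs and of the indicators of the levels.

{\em A good plan.} Apply Lemma~\ref{lem:heights} to $F$; free levels stay free. Then delete each job of $F$ independently with probability $\eps$. We choose a new level for each $i\in A$, looking only at the jobs of $F$ that overlap $i$ and lie above its slab. Call such a job {\em high} if its top is at least $\delta b_i$. Any other such job has a bottleneck smaller than $b_i$, so it contains an end slot of $J_i$. In one slot, only $O(1)$ $\delta$-large jobs meet a range of heights of bounded ratio. Hence each slab meets at most $k=O(1)$ jobs that are not high.

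Let $a_0$ be the minimum of $b_i$ and the bottoms of the surviving high jobs. Given $a_j$, consider the highest slab under $a_j$, which lies in $[a_j/4,a_j]$. If no survivor meets it, take its level. Otherwise let $a_{j+1}$ be the lowest bottom of a survivor that meets it. The procedure never descends below $y_i$. The survivors seen earlier do not meet the current slab, so each round succeeds with conditional probability at least $\eps^k$. Drop $i$ if $r$ rounds fail, where $r$ is a constant with $(1-\eps^k)^r\le\eps$. Levels have only increased, so (\ref{eq:load}) still holds, and in expectation we lose an $O(\eps)$ fraction of $p(F)+\kappa p(A)$.

We show that the resulting plan is in the family. For each level, reserve the maximal intervals covered by the jobs of that level. For each surviving $H\in F$ fix a slot $t_H\in J_H$ with $W(t_H)=b_H$, and let $z(t)$ be the minimum of $W(t)$ and all $h_H$ with $t_H=t$. Split each interval $I$ at a slot minimizing $z(t)$, and call the minimum $z$. Add each piece at the first split slot it contains. Let $Y=Y^r$, where
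\[
Y^0=[\delta z/4,\infty),\qquad Y^{j+1}=Y^j\cup\bigcup\{[h_H/4,h_H]: H\text{ meets }I\times Y^j\}.
\]
These sets shrink along the recursion. A large job inside $I$ has $h_H\ge z$, so it lies in $I\times Y$. A job $i$ inside $I$ has $b_i\ge z$, so by induction its $j$-th candidate slab lies in $Y^j$. Thus all pieces are added legally and are available when needed.

Only jobs with $h_H<z$ add anything to $Y^0$. For these $t_H\notin I$, so they contain one of the two slots adjacent to $I$. By induction, $Y$ is a ray plus $O(1)$ ranges of bounded ratio. Finally, each listed or new piece contains a split slot $t'$ with $z(t')\le z$, namely the current one or one adjacent to $I$. The pieces in slot $t'$ are disjoint, and each has a ratio of top to bottom bounded away from $1$. So $O(1)$ of them meet $Y\cap[0,z]$. Above height $z(t')$, slot $t'$ contains either nothing, or one large job and further pieces within $[\delta W(t'),W(t')]$. Hence a constant $C$ suffices.

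{\em Rounding.} By (F4), find a distribution over the family that satisfies (\ref{eq:load}) in expectation and maximizes the expected profit of the large jobs plus $\kappa$ times that of the jobs with a level. Let $y_i^*$ be the least $y$ such that $i$ has a level at most $y$ with probability at least $\theta$ (and $y_i^*=\infty$ if there is none). Cancel all assignments below $y_i^*$, which loses at most $\kappa\theta p(Q)$. The jobs with $y_i^*\le y$ have load at most $\alpha y/\theta$. So in every plan of the support, the jobs of level $y$ can be packed in height $3\alpha y/\theta$, and slicing fits a $\kappa$ fraction of their profit into the slab. Return the best of these solutions. \qed
\end{proof}

With $Q=\emptyset$, Lemma~\ref{lem:levels} is an approximation scheme for large jobs. Together with Lemma~\ref{lem:raised} it gives a deterministic $3$-approximation for {\sap}, which we use in the next three lemmas.

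\begin{lemma}\label{lem:boxes}
For all $K\ge 1$ and $\xi$ there is $\gamma>0$ with the following property. For all $\eps,\delta$ we can obtain in polynomial time profit $(1-\eps)(p(F)+\gamma p(A))$, where $F$ is any solution of $\delta$-large jobs and $A$ is any solution of $\delta$-small jobs that have free levels $y_i\ge b_i/K$ in $F$.
\end{lemma}
\begin{proof}
For each interval $I$ and level $y$, call a $\delta$-small job {\em eligible} if $J_i\subseteq I$ and $b_i\le Ky$. If there is an eligible job, create a virtual job with interval $I$ and demand $\xi y$; it is $(\xi/K)$-large. Fill it with eligible jobs by the $3$-approximation, and give it $\xi/K$ times the profit found. Run the scheme for large jobs on the $\delta$-large and the virtual jobs.

The virtual jobs for which $i$ is eligible all contain a bottleneck slot of $i$ and have demand at least $\xi b_i/K$. A solution contains at most $K/\xi$ of them, so its true profit, after removing repetitions, is at least its nominal profit. Conversely, the jobs of $A$ with level $y$ are packed in height $Ky$. Add to $F$ a virtual job in this slab for each maximal interval that they cover. By slicing, this adds nominal profit $\gamma p(A)$, where $\gamma=\xi/(3K\lceil2K/\xi\rceil)$. \qed
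\end{proof}

\begin{lemma}\label{lem:pool}
For all $\eps>0$ and $\beta\in(0,1/12]$ there is $\beta'>0$ such that we can compute in polynomial time a $\beta$-light solution $Q$ with $p(A\setminus Q)\le\eps p(Q)$ for every $\beta'$-light set $A$.
\end{lemma}
\begin{proof}
Let $k=\lceil3/\eps\rceil$ and $\beta'=\beta/(12k)$. Run the $3$-approximation $k$ times with capacities $\beta W/k$, each time on the jobs not yet chosen, and let $Q$ be the union. It is $\beta$-light, and so it can be packed. The set $A\setminus Q$ is feasible in each round, so $p(Q)\ge k\,p(A\setminus Q)/3$. \qed
\end{proof}

\begin{lemma}\label{lem:corridor}
Given a floor function $f(t)$, {\sap} with the extra constraints $h_i\ge\max_{t\in J_i}f(t)$ admits a $13$-approximation.
\end{lemma}
\begin{proof}
We may assume $f\le W$. Greedily partition the slots into maximal blocks with $\max f\le\min W$, and in each block draw a horizontal line between these two values. A job that fits at all meets at most two blocks. Split an optimal solution into five classes. The jobs inside a block that cross its line have disjoint intervals, and this class can be optimized exactly. The jobs inside a block above the line form a {\sap} instance, and so do those under the line, after reflection. The jobs that cross a given block boundary overlap pairwise, so they form an instance of (F2), with height as time. The odd boundaries are independent of each other, as are the even ones. The best of the five solutions has ratio $1+3+3+3+3$. \qed
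\end{proof}

\subsection{Accessible Rectangles}
A family of disjoint open rectangles in a bounding box is {\em $K$-accessible} if each member is joined to the boundary of the box by a path of at most $K$ axis-parallel segments that avoids all members.

\begin{lemma}\label{lem:geo}
Given weighted candidate rectangles, we can find in polynomial time a disjoint family whose weight is at least that of every $K$-accessible family.
\end{lemma}
\begin{proof}
Consider polygons with $O(K)$ corners, each corner being a point of the grid of input coordinates or the midpoint of two such points. A state is a polygon together with at most one forbidden rectangle. A step picks at most one candidate inside the polygon that avoids the forbidden rectangle. It then recurses on at most two smaller, interior-disjoint subpolygons. Each of them may meet only one of these two rectangles, which becomes its forbidden rectangle. This dynamic program takes polynomial time and outputs a disjoint family.

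Take a $K$-accessible family, and round the coordinates of its paths down to the grid. Draw the box, the members and the paths. From each vertex, draw horizontal segments in both directions, outside the members, until they hit the drawing. Now all faces are rectangles, and every vertex is joined to the box by $O(K)$ segments of the drawing.

Grow a spanning tree, starting from the boundary of the box minus one edge. In alternate rounds, take all maximal horizontal (respectively, vertical) segments that contain a tree vertex, and attach their other vertices along them. After $O(K)$ rounds the tree is spanning, and each of its paths has $O(K)$ bends. Triangulate each face from its center, and attach the center to the tree as a leaf.

The non-tree edges form a dual tree on the triangles. Root it at the omitted boundary edge. Every node has at most two children, and the triangles of a subtree fill the fundamental cycle of its parent edge. This cycle has $O(K)$ corners and cuts at most one face. The triangles of a face are connected in the dual tree. So a member that lies in the polygon of a node, but in the polygon of neither child, contains the triangle of that node. Hence the dual tree is a run of the dynamic program that picks every member. \qed
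\end{proof}

\section{Approximating Storage Allocation}\label{sec:alg}
We now describe the algorithm for the instances on which all of the above fail. It has parameters $q,s,\eps$. Let $\rho=1/52$. A job {\em has band $k$} if $2Z_k\le b_i<Z_{k+1}$. Let $Q$ consist of those jobs of the set of Lemma~\ref{lem:pool}, for $\beta=2^{-q}/3$, that have a band.

A {\em layout} $F$ is a set of jobs placed under the capacity profile, in which each job $H$ has some band $k$, demand $d_H\ge2Z_k$, and bottom $0$ or $2Z_j$ with $j<k$. Such jobs are not in $Q$. The {\em trimmed rectangle} of $H$ is its part above $Z_{j+1}$, or all of it if $h_H=0$. In a layout we require only that the trimmed rectangles be disjoint.

For $i\in Q$ of band $k$, let $\varphi_i(F)$ be the least $y\ge Z_k$ such that no trimmed rectangle meets $J_i\times(y,Z_{k+1})$. It lies in a set $V_k$ of polynomial size. Job $i$ is {\em cut} if $\varphi_i(F)=Z_{k+1}$. For an uncut job, $\varphi_i(F)$ is the maximum over $J_i$ of the {\em floor of band $k$}. In slot $t$, this floor is the top of the job of band $k$ in $F$ that contains $t$, or $Z_k$ if there is none.

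A {\em strategy} $\sigma$ is a layout $F$ together with a value $a_i\in V_k$, $a_i\ge\varphi_i(F)$, for each $i\in Q$, where $k$ is the band of $i$. Define
\begin{align*}
v(\sigma)&=\rho(1-\rho)\,p(F)+(1-\rho)\,p(\{i\in Q:a_i<Z_{k+1}\}),\\
\Pi(\sigma,\sigma')&=v(\sigma)-v(\sigma')+\frac{\rho}{26}\sum_{i\in Q}p_i\,\mathrm{sgn}(a'_i-a_i).
\end{align*}

\begin{algorithm}[h]
\caption{Lottery\_{\sap}$(q,s,\eps)$}\label{alg:lottery}
\begin{algorithmic}[1]
\STATE Compute $Q$.
\STATE Find a distribution over strategies with $\mathbb{E}\,\Pi(\sigma,\sigma')\ge0$ for every strategy $\sigma'$.\label{st:game}
\STATE Draw $\sigma=(F,a)$ from it. Make each band {\em active} independently with probability $\rho$.\label{st:draw}
\STATE Keep each job of $F$ whose band is active and whose bottom is $0$ or in an inactive band.
\STATE In each inactive band, pack all uncut jobs of $Q$ of that band into its strip.
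\STATE In each active band, apply Lemma~\ref{lem:corridor} to the uncut jobs of $Q$ of that band, over the floor of the band.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lottery}
Lottery\_{\sap} returns a solution and can be implemented deterministically in polynomial time, without loss in expected profit.
\end{lemma}
\begin{proof}
{\em Feasibility.} If two kept jobs of $F$ intersect, they do so in the trimmed-off part of one of them, which lies in an inactive band $j$. Both tops then lie in higher bands, so both trimmed rectangles contain the heights just above $Z_{j+1}$, a contradiction. The jobs of $Q$ of band $k$ have load at most $\beta Z_{k+1}=Z_k/3$, so they fit in its strip. If band $k$ is inactive, a kept job that meets the strip cuts all jobs of $Q$ of that band which it overlaps. An active band contains no trimmed-off part of a kept job, and there the jobs of $Q$ are placed above $\varphi_i(F)$.

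{\em The game.} Represent a strategy by $p(F)$ and the indicators of the events $a_i=y$. Then $\Pi$ is antisymmetric and affine in each argument, so the distribution in Step~\ref{st:game} exists by the minimax theorem. By (F4), we can compute one with polynomial support if we can maximize linear functions over strategies. Choosing each $a_i$ optimally for a given layout, this amounts to maximizing $\lambda p(F)+\sum_i\psi_i(\varphi_i(F))$ with non-increasing functions $\psi_i$. If $\lambda<0$, the empty layout is optimal, so let $\lambda\ge0$.

For each $i$ and consecutive values $y<y'$ of $V_k$, draw a horizontal segment over $J_i$ between these two heights, with weight $\psi_i(y)-\psi_i(y')$. The trimmed rectangles miss this segment exactly when $\varphi_i(F)\le y$. Up to a constant, the objective is therefore $\lambda p(F)$ plus the weight of the missed segments. We apply Lemma~\ref{lem:geo} with two kinds of candidates. The first are the possible trimmed rectangles, with weight $\lambda p_H$; two copies of one job always intersect. The second are {\em windows} $I\times(y,y')$ with $y,y'$ in the same $V_k$, weighted by the segments they contain. Any disjoint family gives a layout whose objective is at least the weight of the family. It remains to represent each layout by an $O(1)$-accessible family.

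In band $k$, take the union of the rectangles $J_i\times(\varphi_i(F),Z_{k+1})$. Sweep it upward, and start a new window, as wide as the current component, whenever a component acquires a new job. These windows contain all missed segments. The lower side of each window lies on a band boundary or touches the top of a trimmed rectangle. The lower side of each trimmed rectangle lies on a band boundary or at height $0$. So it suffices to escape from a point on a band boundary that is in no rectangle.

Go straight down, and stop at the first boundary $Z_j$ such that band $j-1$ contains part of a rectangle $N$ in this slot. If this never happens, we reach height $0$. Otherwise $N$ is a window of band $j-1$ or a job of band $j-1$. In both cases its interval contains a slot $t$ with $W(t)<Z_j$. Walk to $t$ at height $Z_j$. Nothing blocks this walk, since a trimmed rectangle that crosses $Z_j$ fills band $j-1$ and would meet $N$. Slot $t$ contains no rectangle above $Z_j$, so we can leave upward.

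Finally, Step~\ref{st:draw} is derandomized by trying all strategies in the support and using conditional expectations. \qed
\end{proof}

\subsection{Analysis of Lottery\_{\sap}}\label{sec:analysis}
Suppose that Theorem~\ref{thm:main} is false. Enumerate the deterministic polynomial time algorithms for {\sap}. (Only those described in this paper, with rational parameters, will be invoked.) For each $\nu$ there is an instance on which each of the first $\nu$ algorithms obtains at most $(1/2+1/\nu)OPT$. Normalize profits so that $OPT=1$. Along this sequence of instances,
\begin{equation}\label{eq:hard}
\text{every fixed algorithm obtains profit at most }1/2+o(1).
\end{equation}
All asymptotic notation refers to $\nu\to\infty$ and is uniform over jobs, slots and heights. All claims are for sufficiently large $\nu$. We repeatedly delete jobs of total profit $o(1)$ from an optimal solution, using the following diagonal argument. If for each fixed $\eta>0$ a set $B_\eta$ has profit $o(1)$, then so does $B_{\eta_\nu}$ when $\eta_\nu\to0$ slowly enough.

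Fix an optimal solution with integral heights. By Lemma~\ref{lem:levels} and (\ref{eq:hard}), its $\delta$-large jobs have profit at most $1/2+o(1)$ for each fixed $\delta$, and hence for some $\delta=\delta_\nu\to0$. Let $L$ be the set of its $\delta_\nu$-large jobs and $S$ the set of its other jobs. We call these jobs {\em large} and {\em small}. Let $L_\delta$ be the set of $\delta$-large jobs of $L$. By Lemma~\ref{lem:raised}, for every $\eps$ there is $\delta$ such that $p(S)+p(L\setminus L_\delta)\le1/2+\eps+o(1)$. Therefore $p(L)\to1/2$ and $p(S)\to1/2$, and
\begin{equation}\label{eq:tight}
\text{for every $\eps>0$ there is $\delta>0$ with }p(L\setminus L_\delta)\le\eps+o(1).
\end{equation}
For $i\in S$, let $f_i$ be the highest top of a large job below $i$, or $0$ if there is none. Let $g_i$ be the minimum of $b_i$ and the bottoms of the large jobs above $i$.

\begin{lemma}\label{lem:floor}
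We may assume that $h_H=o(d_H)$ for all $H\in L$, and that $d_i=o(g_i)$ for all $i\in S$.
\end{lemma}
\begin{proof}
For fixed $\eta$ and $\delta$, Lemma~\ref{lem:raised} applies to $S$ together with the jobs of $L_\delta$ that have $h_H\ge\eta d_H$. So these jobs have profit $o(1)$. The first claim follows from (\ref{eq:tight}) and the diagonal argument.

Fix $\delta\le1/2$. Let $A_\delta$ be the set of $i\in S$ that lie below some $H(i)\in L_\delta$ with $d_i\ge\delta h_{H(i)}$. For $\delta'\le\delta$, all jobs of $A_\delta\cup L_{\delta'}$ satisfy $d_i\ge\delta\hb_i$. Apply Lemma~\ref{lem:heights} to this solution, with $\Gamma$ the powers of $1+\delta$, and also delete $i$ whenever $H(i)$ is deleted.

The result is accessible. Indeed, in its bottleneck slot a job of $L_{\delta'}$ has at most $1/(\delta\delta')$ jobs above it, and in a common slot there are at most $1/\delta^2$ jobs between $i$ and $H(i)$. A path can go around each of these jobs.

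Apply Lemma~\ref{lem:geo} to the positions allowed by Lemma~\ref{lem:heights}. A $\delta'$-large job gets the positions with $h_i<d_i$ and weight $p_i$, so it is picked at most once. Any other job gets the positions with $\hb_i\le2d_i/\delta$ and weight $\delta p_i/2$, and it is picked at most $2/\delta$ times. We thus obtain profit at least $(1-2\eps)(p(L_{\delta'})+\delta p(A_\delta)/2)$. Since $\eps$ and $\delta'$ are arbitrary, (\ref{eq:hard}) and (\ref{eq:tight}) give $p(A_\delta)=o(1)$. Now delete $A_\delta$ and $L\setminus L_\delta$, for $\delta\to0$ slowly. \qed
\end{proof}

The next lemma says that almost no small job can be given room to spare.

\begin{lemma}\label{lem:nofree}
Fix $K\ge 1$ and $\xi$. Let $F$ be a solution consisting of all but $o(1)$ of the profit of $L$, possibly in new positions. If every job of $A\subseteq S$ has a free level $y_i\ge\hb_i/K$ in $F$, then $p(A)=o(1)$.
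\end{lemma}
\begin{proof}
Fix $K'$, and let $A'$ consist of the jobs of $A$ with $y_i\ge b_i/K'$. Lemma~\ref{lem:boxes} and (\ref{eq:tight}) give profit $1/2+\gamma p(A')-\eps-o(1)$ for every $\eps$, where $\gamma$ does not depend on $\eps$. So $p(A')=o(1)$, and we may assume that $y_i=o(b_i)$ on $A$. Then $\hb_i=o(b_i)$, so $A$ is $o(1)$-light. Also, (\ref{eq:load}) holds with $\alpha=K$.

Fix $\theta$, which determines $\kappa$ in Lemma~\ref{lem:levels}. Given $\eps$, choose $\delta$ by (\ref{eq:tight}), and compute $Q$ by Lemma~\ref{lem:pool} with $\beta<\delta$. Then $p(Q)\le1$ and $p(A\setminus Q)\le\eps$. Lemma~\ref{lem:levels} gives profit $1/2+\kappa(p(A)-\theta)-O(\eps)-o(1)$. Hence $\limsup p(A)\le\theta$ for every $\theta>0$. \qed
\end{proof}

If $g_i\ge(1+\eta)f_i$ and $(1+\xi)^2\le1+\eta$, then the highest slab under $g_i$ is free for $i$. By Lemma~\ref{lem:nofree} we may therefore assume that
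\begin{equation}\label{eq:thin}
f_i\le h_i<\hb_i\le g_i\le(1+o(1))f_i\qquad\text{for all }i\in S.
\end{equation}
Each small job now lies in a narrow gap on top of a large job. Many such gaps could still cross one slot, as happens along a staircase of large jobs. We rule this out next.

\begin{lemma}\label{lem:light}
We may assume that, for all $y$, the jobs of $S$ with $h_i\le y$ have load $o(y)$. In particular, $S$ is $o(1)$-light.
\end{lemma}
\begin{proof}
Fix $\eta\le1/4$ and a power of two $\tau\le\eta/4$. For $i\in S$, let $N(i)$ be the set of large jobs below $i$ whose top is at least $h_i/(1+\eta)$. It is nonempty by (\ref{eq:thin}). A job $i'\in S$ {\em shelters} $i$ if $(1+\eta)h_i\le h_{i'}\le4h_i$ and $J_{i'}$ contains the intervals of all jobs of $N(i)$. Call $i$ {\em movable} if every large job below $i$ with top above $\tau h_i/2$ can be raised by $2\tau h_i$ without hitting the capacity profile or another large job.

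\smallskip\noindent{\em Step 1: the movable jobs have profit $o(1)$.}
Fix $q$ with $2^q\ge4/\tau$. For some shift $s$, a $1/q$ fraction of their profit comes from jobs with $h_i$ in a strip. For each strip $[D,2D)$, raise by $2\tau D$ all large jobs with top above $\tau D$ that lie below a movable job of this strip. Each large job is raised at most once, and the large jobs remain a solution. The jobs raised for lower strips end at heights at most $\tau D$. So level $\tau D$, for $\xi=1$, is free for the movable jobs of the strip, and Lemma~\ref{lem:nofree} applies.

\smallskip\noindent{\em Step 2: let $i$ be sheltered and not movable, and fix $\zeta>0$. Then no small job that overlaps $i$ meets the heights $[\zeta h_i,\tau h_i/2]$.}
Let $i'$ shelter $i$, and let $G$ be a large job below $i'$ with top $f_{i'}$. It extends from height $o(h_i)$ to above $\hb_i$, so it does not overlap $i$; say it lies to the right of $i$. Let $U$ be the interval from the first slot of $J_i$ to the last slot before $G$. Then $U\subseteq J_i\cup J_{i'}$. A large job that meets $U$ cannot have its bottom between $\Omega(h_i)$ and the bottom of the job $i$ or $i'$ in that slot. Indeed, by Lemma~\ref{lem:floor} its demand would far exceed $h_i$, and it would hit that job.

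Let $H$ be a large job showing that $i$ is not movable, and suppose that $J_H\subseteq U$. In each slot of $J_H$, one of $i,i'$ lies at least $\eta h_i/2\ge2\tau h_i$ above $H$: this is $i'$ if $H\in N(i)$, and either job otherwise. No large job lies in between, so $H$ could be raised, a contradiction. As $H$ does not overlap $G$, it must contain the first slot of $J_i$.

Both $H$ and $G$ cover the heights $[\zeta h_i,\tau h_i/2]$. A small job $j$ that overlaps $i$ and meets these heights is therefore confined to $U$. Hence $g_j\ge h_i$, contradicting (\ref{eq:thin}).

\smallskip\noindent{\em Step 3.}
Let $L^u$ be the union of the sets $N(i)$ over all unsheltered $i$, and let $L^c=\bigcup_{i\in S}N(i)\setminus L^u$. We show that $p(L^c)=o(1)$.

Fix $\eps\in(0,1)$ and $\delta$. Let $w=\tau/4$ and $R=2/(\eps w)$, and let $\omega$ be uniform in $[0,1)$. For each $D=R^{k+\omega}$, $k\in\mathbb Z$, put $Y=(1+w)D$ and do the following.
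\begin{itemize}
\item Keep the jobs of $L^c\cap L_\delta$ whose top lies in $[D,Y]$, and raise each of them until its top is $Y+\eps wD$.
\item Delete the small jobs that meet height $D$ or the heights $[Y,Y+\eps wD]$.
\item Reflect, by the map $y\mapsto Y+\eps wD-y$, each small job that lies within $[D,Y]$, is not movable, and overlaps a job kept for $D$.
\end{itemize}
Delete also the movable jobs and all large jobs that are not kept.

We check that this is a solution. A kept job lies in $N(i)$ for some sheltered $i$, so its bottleneck is at least $(1+\eta)D$. A reflected job $i$ has a kept job $H$ in $N(i)$, so $i$ is sheltered. It lands in $[\eps wD,2wD]$, where by Step~2 it meets no small job that stayed in place. It also lands under each such $H$, because $h_i\ge\hb_H\ge d_H$ in the original positions. Every other remaining small job that was above $H$ is still above it. Jobs kept for the same $D$ do not overlap. Finally, all jobs moved for $D$ end in $[\eps wD,2D]$, and these ranges are disjoint for distinct $D$.

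The kept jobs now have $h_H\ge\eps w\delta\,b_H/2$, so Lemma~\ref{lem:raised} applies. A job of $L^c\cap L_\delta$ is kept with probability $\lambda=\ln(1+w)/\ln R$. A small job that is not movable is deleted with probability at most $(\eps w+o(1))/\ln R\le2\eps\lambda+o(1)$. By (\ref{eq:hard}),
\[
(1-2\eps\lambda)/2+\lambda\,p(L^c\cap L_\delta)\le1/2+o(1).
\]
So $p(L^c\cap L_\delta)\le\eps+o(1)$ for all $\eps$ and $\delta$, and $p(L^c)=o(1)$ by (\ref{eq:tight}).

If $N(i)\subseteq L^c$ and $(1+\xi)^2\le1+\eta$, the highest slab under $h_i$ is free for $i$ in $L\setminus L^c$. By Lemma~\ref{lem:nofree}, these jobs $i$ have profit $o(1)$. Let $S_\eta$ be the set of the other small jobs.

\smallskip\noindent{\em Step 4: the jobs of $S_\eta$ with bottoms in $[y,2y]$ have load $O(\eta y)$.}
Suppose that four of them, $i_1,\ldots,i_4$, contain slot $t$, and that each has its bottom at least $(1+\eta)^4$ times as high as the previous one. Choose an unsheltered job $u_j$ and a job $H_j\in N(i_j)\cap N(u_j)$. The heights $h_{u_j}$ and $h_{i_j}$ differ by a factor of at most $1+\eta$. Let $E_j$ be the union of the intervals of $i_j$, $u_j$ and the jobs of $N(u_j)$. It is an interval containing $t$. For $l>j$, each job of $N(u_l)$ extends from height $o(y)$ to at least $(1+\eta)^2h_{i_j}$, so it avoids $E_j$.

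If $l\ge2$ and $N(u_l)$ had jobs on both sides of $t$, then $u_l$ would span $E_{l-1}$ and shelter $u_{l-1}$. So each of $N(u_2),N(u_3),N(u_4)$ lies on one side of $t$, and two of them, with indices $j<l$, lie on the same side. Then $N(u_j)$ lies between $t$ and $H_l$, so $i_l$ shelters $u_j$. This is again a contradiction. Hence the bottoms of the jobs through $t$ lie in three ranges of ratio $(1+\eta)^4$, and the claim follows since $d_i=o(h_i)$.

Summing over the ranges $[y/2^{k+1},y/2^k]$ and letting $\eta\to0$ slowly proves the lemma. \qed
\end{proof}

\begin{lemma}\label{lem:native}
For every $\eps>0$ there is $K$ such that the jobs of $S$ with $b_i\ge Kh_i$ have profit at most $\eps+o(1)$.
\end{lemma}
\begin{proof}
Fix $q$, and let $P$ be the profit of the small jobs with $b_i\ge2^{q+1}h_i$. Take a random shift $s$, and make each band active independently with probability $\pi=q^{-1/2}$. Keep a large job if its top is in an active band and its bottom is either $0$, or in an inactive band and outside its strip. By Lemma~\ref{lem:floor}, its top and bottom are in different bands, so it is kept with probability at least $\pi(1-\pi)(1-1/q)$.

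Let $\xi=1$, and consider a small job $i$ with $h_i$ in band $k$ and outside its strip. If band $k$ is inactive, then level $Z_k$ is free for $i$, since no kept job has its top in this band. If band $k$ is active and $b_i\ge2^{q+1}h_i$, then level $Z_{k+1}$ is free for $i$, since no kept job has its bottom in band $k$ or in the next strip. By Lemma~\ref{lem:light}, these levels satisfy (\ref{eq:load}) for every fixed $\alpha>0$. So Lemma~\ref{lem:levels} applies with $\kappa=1$ and arbitrarily small $\theta$, where $Q$ is given by Lemma~\ref{lem:pool} and $\delta$ by (\ref{eq:tight}). From (\ref{eq:hard}) we get
\[
\Big(1-\frac1q\Big)\Big(\frac{\pi(1-\pi)}2+\frac{1-\pi}2+\pi P\Big)\le\frac12+o(1).
\]
Thus $P\le\pi/2+1/(q\pi)+o(1)\le2q^{-1/2}+o(1)$. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Fix a small $\eps>0$. Call a small job {\em regular} if $[h_i,b_i]$ meets no strip. Call a large job {\em regular} if $[d_H,b_H]$ meets no strip and $h_H$ is in no strip. By (\ref{eq:tight}) and Lemma~\ref{lem:native}, there is a constant $q$ such that, for some shift $s$, the sets $S^r$ and $L^r$ of regular small and large jobs each have profit at least $1/2-O(\eps)$. Run Lottery\_{\sap}$(q,s,\eps)$ for all $s$, and consider this shift.

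By Lemmas~\ref{lem:pool} and~\ref{lem:light}, $p(S^r\setminus Q)\le\eps$. The set $Q$ is itself a solution computed in polynomial time, so $p(Q)\le1/2+o(1)$ by (\ref{eq:hard}). Therefore
\begin{equation}\label{eq:known}
p(Q\cap S^r)\ge1/2-O(\eps)\qquad\text{and}\qquad p(Q\setminus S^r)=O(\eps).
\end{equation}

Lower each job of $L^r$ whose bottom is in band $j$ to height $2Z_j$. By Lemma~\ref{lem:floor}, $j$ is smaller than the band of the job. If one job was above another, its trimmed rectangle starts above the band that contains the top of the other. So we obtain a layout $F^*$. For $i\in Q\cap S^r$ we have $\varphi_i(F^*)\le h_i$, since the jobs below $i$ were only lowered and the trimmed rectangles of the jobs above $i$ start above its band. Let $\sigma^*$ be the strategy with layout $F^*$ and values $a_i^*=\varphi_i(F^*)$. Then
\[
v(\sigma^*)\ge\frac{\rho(1-\rho)}2+\frac{1-\rho}2-O(\eps)=\frac{1-\rho^2}2-O(\eps).
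\]

For a strategy $\sigma=(F,a)$, let $T(\sigma)=\{i\in Q:a_i\le a_i^*\}$. The sum in $\Pi(\sigma,\sigma^*)$ is at most $2p(T(\sigma))-p(Q)$. So Step~\ref{st:game} guarantees that
\[
\mathbb E\Big[v(\sigma)+\frac\rho{13}\,p(T(\sigma))\Big]\ge v(\sigma^*)+\frac\rho{26}\,p(Q).
\]
Every $i\in T(\sigma)\cap S^r$ satisfies $\varphi_i(F)\le h_i$. These jobs are thus uncut, and in their optimal positions they lie above the floors of their bands. Given $\sigma$, Lemma~\ref{lem:corridor} shows that the jobs of $Q$ in the active bands contribute at least $\rho\,p(T(\sigma)\cap S^r)/13$ in expectation. The kept jobs of $F$ and the inactive bands contribute at least $v(\sigma)$. By (\ref{eq:known}), the profit of the algorithm is at least
\[
\frac{1-\rho^2}2+\frac\rho{52}-O(\eps)=\frac12+\frac1{5408}-O(\eps).
\]
For small enough $\eps$, this contradicts (\ref{eq:hard}). \qed

\end{document}
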